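\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\hhd}{\dot H^{1/2}}
\newcommand{\tmax}{T_{\rm max}}
\newcommand{\rmax}{\rho_{\rm max}}
\newcommand{\ve}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\div}{\operatorname{div}}

\title{Minimal Navier-Stokes blow-up data\\ by counting weak limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rusin and \v Sver\'ak proved that if blow-up occurs for the 3d Navier-Stokes
equations, then blow-up data of least $\hhd$-norm exist and form a compact set
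modulo symmetries. We derive this from the local theory of mild solutions, the
energy identity and Bessel's inequality, without partial regularity or profile
decompositions.
\end{abstract}

\section{Introduction}

Let $u$ solve the Navier-Stokes initial value problem in $\R^3$,
\begin{equation}\label{nse}
u_t+u\cdot\nabla u+\nabla p-\Delta u=0,\qquad \div u=0,\qquad u(\cdot,0)=u_0 .
\end{equation}
We take $u_0$ in the Hilbert space $\HH$ of divergence-free fields in
$\hhd(\R^3)$. The $\hhd$-norm is written $\|\cdot\|$, and the $L^q(\R^3)$-norm
$\|\cdot\|_q$. Let $\tmax(u_0)$ be the life span of the mild solution (see
Section~\ref{sec:mild}). We say that $u_0$ {\it blows up} if
$\tmax(u_0)<\infty$, and we set
\[
\rmax=\inf\{\|u_0\|:\ u_0\ \text{blows up}\},\qquad
\MM=\{u_0:\ u_0\ \text{blows up},\ \|u_0\|=\rmax\}.
\]
Thus $\rmax\le\infty$ is the radius of the largest open ball about $0$ in which
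all data have global solutions. Our subject is the main result of Rusin and
\v Sver\'ak \cite{RS}:

\medskip\noindent
(R) {\sl If $\rmax<\infty$, then $\MM$ is non-empty, and it is compact in $\hhd$
up to scalings and translations.}

\medskip
We obtain (R) in Corollary~\ref{cor:min}. It follows at once from
Theorem~\ref{main}, which concerns the scale-invariant quantity
\begin{equation}\label{N}
N(u_0)=\sup_{0<t<\tmax(u_0)}\sqrt t\,\|u(t)\|_\infty .
\end{equation}
The idea is never to follow a solution up to its singularity. Given a bounded
sequence of blow-up data and a level $m$, we stop each solution when
$\sqrt t\,\|u(t)\|_\infty$ first reaches $2m$, and rescale there. The stopped
solutions obey a uniform pointwise bound, so the Arzel\`a-Ascoli theorem is
enough to pass to the limit. This gives a weak limit $\phi$ of the rescaled data
with $N(\phi)\ge m$. Such limits are not small, so by Bessel's inequality there
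are only finitely many of them modulo symmetries. One of them must therefore
serve for all $m$, and that one blows up.

The earlier proofs known to us follow two routes. The one in \cite{RS} passes to
the limit at a singular point. It uses suitable weak solutions, the local energy
estimates of Lemari\'e-Rieusset \cite{LR}, and the $\ve$-regularity theorem of
Caffarelli, Kohn and Nirenberg \cite{CKN}. The part concerning weak solutions was
simplified, and extended to other spaces, in \cite{JS,SS,AB}, but
$\ve$-regularity is still what makes the singularity survive in the limit. The
second route, due to Gallagher, Koch and Planchon \cite{GKP}, rests on the
profile decomposition of the data and of the corresponding solutions, which goes
back to \cite{Gerard,Gallagher}. It requires estimates for the remainder and for
the interactions between profiles. None of these tools is used below. In
particular, we neither need nor reprove the statements of \cite{RS} about weak
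solutions and their singular points.

Our individual steps are known, and what appears to be new is the stopping and
counting argument which joins them. The energy estimate \eqref{energy} is that of
Seregin and \v Sver\'ak \cite{SS}, and its proof is the classical weak-strong
uniqueness computation. The two halves of Lemma~\ref{lem:N} are due to Leray
\cite{Leray} and to Gallagher, Iftimie and Planchon \cite{GIP}. Rescaling before
the singularity so as to keep the velocity bounded is a device used in
\cite{KNSS}. Lemma~\ref{lem:bessel} is the elementary orthogonality principle
behind profile decompositions \cite{Gerard}. We prove all the lemmas, and quote
only the textbook material of Section~\ref{sec:mild}.

\section{Mild solutions}\label{sec:mild}

Let $Q_T=\R^3\times(0,T)$, let $S(t)$ be the heat semigroup, and let $P$ be the
Helmholtz projection. We write $(a\otimes b)_{ij}=a_ib_j$,
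$(\div F)_i=\partial_jF_{ij}$, and
\[
\LL F(t)=-\int_0^tS(t-s)P\div F(s)\,ds=\int_0^tK(t-s)*F(s)\,ds .
\]
The kernel satisfies Oseen's bound $|K(x,t)|\le C(|x|^2+t)^{-2}$, see e.g.\
\cite[Section~3]{KNSS}. In particular $K\in L^1(Q_1)$.

If $T<\infty$, $F\in L^2(Q_T)$, and $w_0\in L^2$ is divergence-free, then
$w=S(t)w_0+\LL F$ lies in $C_tL^2_x\cap L^2_tH^1_x$ and satisfies the energy
identity of the linear Stokes system,
\begin{equation}\label{linear}
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\int_{\R^3}F_{ij}\,\partial_jw_i\,dx .
\end{equation}
In particular $\LL$ is bounded on $L^2(Q_T)$.

For $u_0\in\HH$ let $U(t)=S(t)u_0$. The Fourier transform shows that $\|U(t)\|$
decreases to $0$ as $t\to\infty$ and that $\|U\|_{L^4_t\dot H^1_x}\le C\|u_0\|$.
Since $\hhd\subset L^3$, $\dot H^1\subset L^6$ and
$\|f\|_4^2\le\|f\|_3\|f\|_6$, we have, on the whole time axis,
\begin{equation}\label{heat}
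\|U\|_{L^4_tL^6_x}+\|U\|_{L^8_tL^4_x}+\sup_{t>0}\sqrt t\,\|U(t)\|_\infty
\le C\|u_0\| .
\end{equation}
A {\it mild solution} of \eqref{nse} is a solution of
\begin{equation}\label{mild}
u=U+\LL(u\otimes u).
\end{equation}

\begin{Proposition}[Local theory \cite{FK,Kato}; see also \cite{LR}]\label{local}
Each $u_0\in\HH$ has a unique maximal mild solution $u$ which belongs to
$C([0,T];\HH)\cap L^4(0,T;\dot H^1)$ for all $T<\tmax=\tmax(u_0)$, where
$0<\tmax\le\infty$. Moreover:
\begin{itemize}
\item[(a)] If $\tmax<\infty$, then $u\notin L^4(0,\tmax;\dot H^1)$.
\item[(b)] The map $t\mapsto\sqrt t\,u(t)$, with value $0$ at $t=0$, is
continuous from $[0,\tmax)$ to the bounded continuous functions on $\R^3$.
\item[(c)] There is an absolute constant $\ve>0$ such that $\|u_0\|<\ve$ implies
$\tmax=\infty$ and $N(u_0)\le1$.
\end{itemize}
\end{Proposition}

Parts (b) and (c) express the convergence of the Picard iterates for
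\eqref{mild} in Kato's norm $\sup_t(t^{1/4}\|u\|_6+t^{1/2}\|u\|_\infty)$. This
holds globally for small data, and for a short time uniformly over compact sets
of data. We note that $u(t_0+\cdot)$ is the mild solution with datum $u(t_0)$,
and that $u\in L^4_tL^6_x(Q_T)\cap L^4(Q_T)$ for $T<\tmax$, by the embeddings
used for \eqref{heat}.

Let $G$ be the group of the maps $(gf)(x)=\lambda f(\lambda x+y)$, with
$\lambda>0$ and $y\in\R^3$. They are unitary on $\HH$ and strongly continuous in
$(\lambda,y)$. The mild solution with datum $gu_0$ is
$\lambda u(\lambda x+y,\lambda^2t)$. Hence $G$ preserves both $N$ and the
property of blowing up.

\section{Energy estimates}

\begin{Lemma}[Comparison]\label{lem:energy}
Let $T<\infty$ and $F\in L^2(Q_T)$. Let $v,a\in L^4(Q_T)$ be divergence-free,
with $A=\int_0^T\|a\|_6^4\,dt<\infty$. If $w=v-a$ satisfies
$w=\LL(v\otimes v-a\otimes a+F)$, then
\[
\sup_{t\le T}\|w\|_2^2+\int_0^T\|\nabla w\|_2^2\,dt\le Ce^{CA}\|F\|_{L^2(Q_T)}^2 .
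\]
\end{Lemma}

\begin{proof}
The argument of $\LL$ is in $L^2(Q_T)$, so \eqref{linear} applies, with $w_0=0$.
Write $v\otimes v-a\otimes a=w\otimes v+a\otimes w$. For almost every $t$ we have
$\int w_iv_j\partial_jw_i\,dx=0$, because $v(t)\in L^4$ is divergence-free and
$w(t)\in H^1$. The remaining terms on the right of \eqref{linear} are at most
\[
\big(\|a\|_6\|w\|_3+\|F\|_2\big)\|\nabla w\|_2
\le C\|a\|_6\|w\|_2^{1/2}\|\nabla w\|_2^{3/2}+\|F\|_2\|\nabla w\|_2 .
\]
By Young's inequality,
$\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2\le C\|a\|_6^4\|w\|_2^2+C\|F\|_2^2$.
Gronwall's inequality finishes the proof.
\end{proof}

Let $u$ be a mild solution with $\|u_0\|\le\rho$, and take $v=u$, $a=U$,
$F=U\otimes U$. In view of \eqref{heat}, the difference $w=u-U$ satisfies, for
all $T<\tmax(u_0)$,
\begin{equation}\label{energy}
\sup_{t\le T}\|w\|_2^2+\int_0^T\|\nabla w\|_2^2\,dt
\le C_\rho\int_0^T\|U\|_4^4\,dt\le C'_\rho\sqrt T .
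\end{equation}

\begin{Lemma}[Blow-up criterion]\label{lem:N}
A datum $u_0\in\HH$ blows up if and only if $N(u_0)=\infty$.
\end{Lemma}

\begin{proof}
Suppose that $\tmax$ and $N(u_0)$ are both finite. Choose $t_0\in(0,\tmax)$ with
$\nabla u(t_0)\in L^2$. Then $u$ is bounded on $\R^3\times[t_0,\tmax)$. Applying
\eqref{linear} to the derivatives $\partial_ju$, starting at $t_0$, we get
$\frac d{dt}\|\nabla u\|_2^2\le C\|u\|_\infty^2\|\nabla u\|_2^2$. So
$\|\nabla u\|_2$ is bounded on $[t_0,\tmax)$, contrary to
Proposition~\ref{local}(a).

Suppose now that $\tmax=\infty$. By \eqref{heat}, the function
$t\mapsto\|U(t)\|_4^4$ is in $L^2(0,\infty)$, so its integral over $(0,T)$ is
$o(\sqrt T)$ as $T\to\infty$. Hence \eqref{energy} gives
\[
\int_0^T\|w\|^4\,dt\le\int_0^T\|w\|_2^2\,\|\nabla w\|_2^2\,dt=o(T),
\]
and $\liminf_{t\to\infty}\|w(t)\|=0$. Since also $\|U(t)\|\to0$, there is $t_0>0$
with $\|u(t_0)\|<\ve$. By Proposition~\ref{local}(c),
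$\|u(t)\|_\infty\le(t-t_0)^{-1/2}$ for $t>t_0$. This bounds
$\sqrt t\,\|u(t)\|_\infty$ for $t\ge2t_0$, and Proposition~\ref{local}(b) bounds
it for $t\le 2t_0$.
\end{proof}

\section{Weak limits of initial data}

\begin{Lemma}[Convergence under a pointwise bound]\label{lem:limit}
Let $u_0^k\wto u_0$ weakly in $\HH$, and let $u^k,u$ be the mild solutions.
Assume that all their life spans exceed $1$, and that
$\sqrt t\,\|u^k(t)\|_\infty\le M$ for all $k$ and $0<t\le1$. Then, along a
subsequence, $u^k\to u$ locally uniformly in $\R^3\times(0,1]$.
\end{Lemma}

\begin{proof}
For $0<2\delta\le t\le1$ we have
\[
u^k(t)=S(t-\delta)u^k(\delta)+\int_\delta^tK(t-s)*(u^k\otimes u^k)(s)\,ds .
\]
The first term has first derivatives in $(x,t)$ bounded independently of $k$.
The second is the space-time convolution of the fixed function
$K\chi_{\{0<t<1\}}\in L^1(\R^4)$ with a function bounded by $M^2/\delta$. It is
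therefore equicontinuous, by continuity of translations in $L^1$. By the
Arzel\`a-Ascoli theorem, a subsequence of $u^k$ converges locally uniformly in
$\R^3\times(0,1]$ to a continuous divergence-free field $v$.

It remains to show that $v=u$. By \eqref{heat} and \eqref{energy}, the fields
$w^k=u^k-U^k$ satisfy
\[
\|w^k(t)\|_4^4\le\|w^k(t)\|_\infty^2\|w^k(t)\|_2^2\le Ct^{-1}\,t^{1/2},
\qquad 0<t\le1,
\]
with $C$ independent of $k$. Together with \eqref{heat}, this shows that $u^k$
is bounded in $L^4(Q_1)$. Hence $v\in L^4(Q_1)$ and
$u^k\otimes u^k\wto v\otimes v$ weakly in $L^2(Q_1)$. As $\LL$ is bounded on
$L^2(Q_1)$ and $U^k\to U$ in distributions, \eqref{mild} gives
$v=U+\LL(v\otimes v)$. Thus $v-u=\LL(v\otimes v-u\otimes u)$, and
Lemma~\ref{lem:energy} with $a=u$ and $F=0$ shows that $v=u$ in $Q_1$. By
continuity the equality extends to $t=1$.
\end{proof}

\begin{Lemma}[Bessel's inequality]\label{lem:bessel}
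Let $f_k\in\HH$ with $\|f_k\|\le\rho$. For $j=1,\dots,J$ let $g^j_k\in G$ be such
that $g^j_kf_k\wto\phi_j$ as $k\to\infty$. If $\phi_1,\dots,\phi_J$ lie in
distinct $G$-orbits, then $\sum_j\|\phi_j\|^2\le\rho^2$.
\end{Lemma}

\begin{proof}
Fix $i\ne j$, and let $(\lambda_k,y_k)$ be the parameters of
$h_k=g_k^j(g_k^i)^{-1}$. They have no subsequence converging in
$(0,\infty)\times\R^3$. Otherwise we could pass to the weak limit in
$g^j_kf_k=h_k(g_k^if_k)$ and obtain $\phi_j=h\phi_i$ with $h\in G$.

It follows that $\langle h_k\phi,\psi\rangle\to0$ for all $\phi,\psi\in\HH$. To
check this we may assume, by density, that
$\hat\phi,\hat\psi\in C_c^\infty(\R^3\setminus\{0\})$. Along a subsequence with
$|\log\lambda_k|\to\infty$, the Fourier supports of $h_k\phi$ and $\psi$ are
eventually disjoint. Along a subsequence with $\log\lambda_k$ bounded we have
$|y_k|\to\infty$, and
$\langle h_k\phi,\psi\rangle=\int h_k\phi\cdot|\nabla|\psi\,dx\to0$ because
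$\phi$ and $|\nabla|\psi$ are Schwartz functions.

Put $e_k^j=(g_k^j)^{-1}\phi_j$. Then
$\langle f_k,e_k^j\rangle\to\|\phi_j\|^2=\|e_k^j\|^2$, and
$\langle e_k^i,e_k^j\rangle=\langle h_k\phi_i,\phi_j\rangle\to0$ for $i\ne j$.
Therefore
\[
0\le\Big\|f_k-\sum_je_k^j\Big\|^2=\|f_k\|^2-\sum_j\|\phi_j\|^2+o(1).\qedhere
\]
\end{proof}

We come to the stopping and counting argument.

\begin{Theorem}\label{main}
Let $u_0^k$ be a bounded sequence in $\HH$ with $N(u_0^k)\to\infty$, the value
$N(u_0^k)=\infty$ being allowed. Then there are $g_k\in G$ such that a
subsequence of $g_ku_0^k$ converges weakly to a datum which blows up.
\end{Theorem}

\begin{proof}
Let $\|u_0^k\|\le\rho$, and assume that the conclusion is false.

{\it Stopping.} Fix $m>0$. For large $k$ we have $N(u_0^k)>2m$. By
Proposition~\ref{local}(b) there is then a first time $t_k\in(0,\tmax(u_0^k))$
at which $\sqrt{t_k}\,\|u^k(t_k)\|_\infty=2m$. Choose $x_k$ with
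$\sqrt{t_k}\,|u^k(x_k,t_k)|\ge m$, and let $g_k\in G$ have parameters
$(\sqrt{t_k},x_k)$. The mild solution $\tilde u^k$ with datum $g_ku_0^k$ has life
span greater than $1$, and
\[
\sqrt t\,\|\tilde u^k(t)\|_\infty\le2m\quad\text{for }0<t\le1,
\qquad|\tilde u^k(0,1)|\ge m .
\]
Pass to a subsequence with $g_ku_0^k\wto\phi$. By our assumption $\phi$ does not
blow up. So Lemma~\ref{lem:limit} applies, and the solution $\tilde u$ with datum
$\phi$ satisfies $|\tilde u(0,1)|\ge m$. Combining this with Lemma~\ref{lem:N},
we get
\[
m\le N(\phi)<\infty .
\]

{\it Counting.} Fix an integer $J>\rho^2/\ve^2$. Perform the previous step $J$
times, each time on the subsequence left by the step before. Use $m=2$ to get
$\phi_1$, and $m=N(\phi_j)+1$ to get $\phi_{j+1}$. Along the final subsequence we
have $g_k^ju_0^k\wto\phi_j$ for $j=1,\dots,J$, with $g_k^j\in G$ and
\[
1<N(\phi_1)<N(\phi_2)<\dots<N(\phi_J).
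\]
Since $N$ is $G$-invariant, the $\phi_j$ lie in distinct orbits. By
Proposition~\ref{local}(c), each has norm at least $\ve$.
Lemma~\ref{lem:bessel} now gives $J\ve^2\le\rho^2$, a contradiction.
\end{proof}

The theorem yields (R), and even the compactness of all minimizing sequences.
The final passage from weak to strong convergence is the same as in \cite{RS}.

\begin{Corollary}[Rusin-\v Sver\'ak]\label{cor:min}
Assume $\rmax<\infty$. If the data $u_0^k\in\HH$ blow up and
$\|u_0^k\|\to\rmax$, then there are $\lambda_k>0$ and $x_k\in\R^3$ such that a
subsequence of $\lambda_ku_0^k(\lambda_kx+x_k)$ converges strongly in $\hhd$ to
an element of $\MM$. In particular, $\MM$ is non-empty, and compact up to
scalings and translations.
\end{Corollary}

\begin{proof}
By Lemma~\ref{lem:N}, $N(u_0^k)=\infty$. By Theorem~\ref{main}, along a
subsequence $g_ku_0^k\wto\phi$, where $\phi$ blows up. Then
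\[
\rmax\le\|\phi\|\le\lim_{k\to\infty}\|g_ku_0^k\|=\rmax .
\]
So $\phi\in\MM$, and the convergence is strong because the norms converge.
Sequences $u_0^k$ as in the statement exist by the definition of $\rmax$, and
every sequence in $\MM$ is one of them.
\end{proof}

The theorem also gives an a-priori bound below the threshold, of the kind found
in \cite{Gallagher,RS}. Here $\rmax$ may be finite or infinite.

\begin{Corollary}
For each $\rho<\rmax$ there is a constant $C(\rho)$ such that
$|u(x,t)|\le C(\rho)/\sqrt t$ in $\R^3\times(0,\infty)$ for every mild solution
with $\|u_0\|\le\rho$.
\end{Corollary}

\begin{proof}
Otherwise Theorem~\ref{main} would produce a datum of norm at most $\rho$ which
blows up.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} D.~Albritton, T.~Barker, Global weak Besov solutions of the
Navier-Stokes equations and applications, {\it Arch. Ration. Mech. Anal.} 232
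(2019); arXiv:1802.03164.

\bibitem{CKN} L.~Caffarelli, R.~Kohn, L.~Nirenberg, Partial regularity of
suitable weak solutions of the Navier-Stokes equations, {\it Comm. Pure Appl.
Math.} 35 (1982), 771--831.

\bibitem{FK} H.~Fujita, T.~Kato, On the Navier-Stokes initial value problem I,
{\it Arch. Rational Mech. Anal.} 16 (1964), 269--315.

\bibitem{Gallagher} I.~Gallagher, Profile decomposition for solutions of the
Navier-Stokes equations, {\it Bull. Soc. Math. France} 129 (2001), 285--316.

\bibitem{GIP} I.~Gallagher, D.~Iftimie, F.~Planchon, Asymptotics and stability
for global solutions to the Navier-Stokes equations, {\it Ann. Inst. Fourier} 53
(2003), 1387--1424.

\bibitem{GKP} I.~Gallagher, G.~S.~Koch, F.~Planchon, A profile decomposition
approach to the $L^\infty_t(L^3_x)$ Navier-Stokes regularity criterion,
{\it Math. Ann.} 355 (2013); arXiv:1012.0145.

\bibitem{Gerard} P.~G\'erard, Description du d\'efaut de compacit\'e de
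l'injection de Sobolev, {\it ESAIM Control Optim. Calc. Var.} 3 (1998), 213--233.

\bibitem{JS} H.~Jia, V.~\v Sver\'ak, Minimal $L^3$-initial data for potential
Navier-Stokes singularities, {\it SIAM J. Math. Anal.} 45 (2013);
arXiv:1201.1592.

\bibitem{Kato} T.~Kato, Strong $L^p$-solutions of the Navier-Stokes equation in
$\R^m$, with applications to weak solutions, {\it Math. Z.} 187 (1984), 471--480.

\bibitem{KNSS} G.~Koch, N.~Nadirashvili, G.~Seregin, V.~\v Sver\'ak, Liouville
theorems for the Navier-Stokes equations and applications, {\it Acta Math.} 203
(2009); arXiv:0709.3599.

\bibitem{LR} P.~G.~Lemari\'e-Rieusset, {\it Recent developments in the
Navier-Stokes problem}, Chapman \& Hall/CRC, 2002.

\bibitem{Leray} J.~Leray, Sur le mouvement d'un liquide visqueux emplissant
l'espace, {\it Acta Math.} 63 (1934), 193--248.

\bibitem{RS} W.~Rusin, V.~\v Sver\'ak, Minimal initial data for potential
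Navier-Stokes singularities, {\it J. Funct. Anal.} 260 (2011), 879--891;
arXiv:0911.0500.

\bibitem{SS} G.~Seregin, V.~\v Sver\'ak, On global weak solutions to the Cauchy
problem for the Navier-Stokes equations with large $L_3$-initial data,
{\it Nonlinear Anal.} 154 (2017); arXiv:1601.03096.

\end{thebibliography}

\end{document}
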